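# Shilov boundaries for $q$-plurisubharmonic functions: sharp dimension, stability, and Bychkov's theorem beyond convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bychkov (for $q=0$) and Pawlaschyk described the Shilov boundary of a convex body in $\mathbb C^N$ for $q$-holomorphic and $q$-plurisubharmonic functions. We extend their description, in a pointwise form, to a class containing all $\mathbb C$-convex compact sets. For convex bodies we prove that every nonempty open piece of this boundary has *topological* dimension at least $N+q$, which is sharp. Previously, even the bound for the Hausdorff dimension was known only for $q\ge N-2$. We also show that the hull of the Shilov boundary is stable under merely continuous perturbations.

## 1. Introduction

Throughout, $K\subset\mathbb C^N$ is compact and nonempty, and $0\le q\le N-1$. We write $\widehat X$ for the polynomial hull, $\dim$ for the covering dimension of a set, $\dim_H$ for the Hausdorff dimension, and $\mathcal H^s$ for Hausdorff measure. Always $\dim\le\dim_H$. A *convex body* is a compact convex set with nonempty interior.

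A *$k$-ball* is a closed Euclidean ball of positive radius in a complex affine $k$-plane. Put
$$E_q=\{p\in K:\ p\text{ is not the centre of a }(q+1)\text{-ball contained in }K\},\qquad S_q=\overline{E_q}.$$
The set $E_q$ is a $G_\delta$ subset of $\partial K$, and $E_0$ is the set of complex extreme points.

The *Shilov boundary* of a family of upper semicontinuous functions on $K$ is the smallest closed set on which each of them attains its maximum. For complex-valued functions one takes moduli. Following [Pa], consider three families of functions defined near $K$:

* $\mathcal O^\pi_q(K)$ consists of the $C^2$ functions that are holomorphic on all planes parallel to some complex plane of codimension $q$.
* $\mathcal O_q(K)\supset \mathcal O^\pi_q(K)$ consists of the $q$-holomorphic functions, that is, the $C^2$ solutions of $\bar\partial f\wedge(\partial\bar\partial f)^q=0$.
* $\mathcal{PSH}_q(K)$ consists of the $q$-plurisubharmonic functions. These are the upper semicontinuous $u$ such that, for every $(q+1)$-ball $B$ in the domain of $u$ and every $h$ pluriharmonic near $B$, the inequality $u\le h$ on $\partial B$ implies $u\le h$ on $B$.

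### Known results

For a convex body, Bychkov [By2] showed that the classical Shilov boundary is $S_0$. Arenson [Ar] proved that, for convex $K$, the Choquet boundary of the uniform closure of the polynomials is exactly $E_0$. The main theorem of Pawlaschyk [Pa, §6] says, in our notation, that for a convex body the three families above have Shilov boundary $S_q$.

For $\mathbb C$-convex domains, Kosiński and Zwonek [KZ] constructed weak peak functions. Pflug and Zwonek [PZ] constructed peak functions under additional strictness assumptions.

Less is known about the size of these boundaries. Bychkov [By2] proved $\dim_H S_0\ge2$ for convex bodies in $\mathbb C^2$. Pawlaschyk [Pa, §7] deduced $\dim_H S_{N-2}\ge 2N-2$ in $\mathbb C^N$. He records as open the question whether the classical Shilov boundary has Hausdorff dimension at least $N$. He also explains why Bychkov's argument fails for convex bodies in $\mathbb C^3$: the complex lines in the boundary need not be parallel.

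For balanced convex bodies, Tiba [Ti] identified the cone over $S_q$, $q\le N-2$, with the support of a Monge–Ampère current. Without convexity, the Shilov boundary of a polynomially convex closed domain can have covering dimension zero [By1].

### New results

Call $K$ *cylindrically convex* if for every $z\notin K$ there is a complex linear form $\ell$ with $\ell(z)\notin\widehat{\ell(K)}$. This class is closed under intersections and products. It contains all convex compact sets and all polynomially convex compact subsets of $\mathbb C$.

It also contains all *$\mathbb C$-convex* compact sets, meaning those whose intersection with each complex line is connected and has connected complement in that line. Indeed, the complement of such a set is a union of complex hyperplanes, and its linear images in $\mathbb C$ have connected complement [APS, §2.3].

For a complex linear map $\lambda:\mathbb C^N\to\mathbb C^q$, let $P_\lambda$ be the algebra of polynomials in $z_1,\dots,z_N,\bar\lambda_1,\dots,\bar\lambda_q$. Let $A_\lambda$ be its closure in $C(K)$.

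**Theorem A.** *Let $K$ be cylindrically convex.*

1. *For $p\in K$ the following are equivalent:*
   * *(a) $p\in E_q$;*
   * *(b) $K$ contains no germ at $p$ of a complex analytic set of dimension greater than $q$;*
   * *(c) for some $\lambda$ there is $f\in A_\lambda$ with $f(p)=1$ and $|f|<1$ on $K\setminus\{p\}$.*
2. *The Shilov boundary of each of $\mathcal O_q^\pi(K)$, $\mathcal O_q(K)$ and $\mathcal{PSH}_q(K)$ is $S_q$. Moreover, all the maxima are attained on $E_q$ itself.*

This contains Pawlaschyk's theorem and Arenson's description of the Choquet boundary in $\mathbb C^N$. It assumes neither convexity, nor interior points, nor any boundary regularity.

**Theorem B.** *Let $K\subset\mathbb C^N$ be a convex body.*

1. *For every open set $U\subset\mathbb C^N$ that meets $S_q$,*
$$\dim(S_q\cap U)\ge N+q\qquad\text{and}\qquad \mathcal H^{N+q}(E_q\cap U)>0 .$$
2. *If $f$ is continuous on $K$ and holomorphic in $\operatorname{int}K$, and $a\in\operatorname{int}K$, then*
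$$|f(a)|\le \frac{C_N}{\operatorname{dist}(a,\partial K)^{N+q}}\int_{E_q}|f|\,d\mathcal H^{N+q},$$
*where $C_N$ depends only on $N$. In particular, $\mathcal H^{N+q}(E_q)\ge r^{N+q}/C_N$ if $K$ has inradius $r$.*

The number $N+q$ is optimal for all $N$ and $q$ (see §5). Taking $q=0$ answers the question above for convex bodies in every dimension, with covering dimension in place of Hausdorff dimension.

**Theorem C.** *Let $K$ be a convex body and let $\varphi:S_q\to\mathbb C^N$ be continuous. Suppose that $\operatorname{Re}\langle\varphi(x),n\rangle>0$ for all $x\in S_q$ and all outer unit normals $n$ of $K$ at $x$. Then for every complex linear subspace $L$ of codimension $q$, the origin lies in the polynomial hull of $\varphi(S_q)\cap L$.*

For example, let $a\in\operatorname{int}K$, and let $\psi:S_0\to\mathbb C^N$ be any continuous map with $|\psi(x)-x|<\operatorname{dist}(a,\partial K)$. Taking $\varphi=\psi-a$ gives $a\in\widehat{\psi(S_0)}$. Translations show that the bound $\operatorname{dist}(a,\partial K)$ cannot be increased.

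Theorems B and C come from integrating a variant of Leray's Cauchy–Fantappiè form [Le] over the normal bundle of $K$. The form is a product of a factor in the normal variable and a factor of degree $N+q$ in the position variable. Away from $E_q$, the first factor vanishes by itself. We may therefore deform the position variable without changing the integral or creating contributions away from $E_q$. If $\dim S_q<N+q$, a small deformation kills the second factor over $S_q$, which is a contradiction.

## 2. Proof of Theorem A

A probability measure $\nu$ on $K$ *represents* $p$ on an algebra if $\int f\,d\nu=f(p)$ for all $f$ in that algebra. We use two classical facts.

* **Bishop's criterion** [Ga, §II.11]. For a uniform algebra on a compact metric space, $p$ is a peak point if and only if $\delta_p$ is its only representing measure.
* **Prawitz's estimate** [Du, Ch. 2]. There is an absolute constant $C$ such that every univalent $\psi$ on the unit disc $\mathbb D$ with $\psi(0)=0$ satisfies
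$$\sup_{t<1}\frac1{2\pi}\int_0^{2\pi}|\psi(te^{i\theta})|^{1/4}\,d\theta\le C|\psi'(0)|^{1/4}.$$

The idea of applying Koebe-type estimates to planar projections is familiar from the study of invariant metrics on $\mathbb C$-convex domains [NPZ].

**Lemma 1.** *Let $K$ be cylindrically convex and $p\in K$. There is a complex linear subspace $V_p\subset\mathbb C^N$ such that:*

1. *$K$ contains a neighbourhood of $p$ in $p+V_p$;*
2. *every measure on $K$ representing $p$ on the holomorphic polynomials is supported in $p+V_p$;*
3. *if $\lambda$ is injective on $V_p$, then $p$ is a peak point of $A_\lambda$.*

*Proof.* Translate so that $p=0$. Let $\Lambda$ be the set of linear forms $\eta$ with $1\notin\widehat{\eta(K)}$. If $z\notin K$, choose $\ell$ with $\ell(z)\notin\widehat{\ell(K)}$. Then $\ell(z)\neq0$ and $\ell/\ell(z)\in\Lambda$. Hence
$$K=\{z:\ \eta(z)\ne1\text{ for all }\eta\in\Lambda\}.$$
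Put $s(v)=\sup_{\eta\in\Lambda}|\eta(v)|$ and $V_p=\{v: s(v)<\infty\}$. Then $V_p$ is a complex subspace, $s$ is a seminorm on it, and $\{s<1\}\subset K$. This proves (1).

Let $\nu$ represent $0$ on the holomorphic polynomials, and let $\eta\in\Lambda$. Join $1$ to $\infty$ by a simple polygonal arc $\gamma$ that misses $\widehat{\eta(K)}$. Let $\psi:\mathbb D\to G=\mathbb C\setminus\gamma$ be a Riemann map with $\psi(0)=0$. Koebe's theorem gives $|\psi'(0)|\le4$.

By Prawitz's estimate, the subharmonic function $|\psi|^{1/4}$ has a harmonic majorant $H$ with $H(0)\le C'$, an absolute constant. Write $H\circ\psi^{-1}=\operatorname{Re}F$ with $F$ holomorphic on $G$. By Runge's theorem, $F$ is a uniform limit of polynomials on $\widehat{\eta(K)}$. Therefore
$$\int|\eta|^{1/4}d\nu\le\operatorname{Re}\int F\circ\eta\,d\nu=H(0)\le C'\qquad(\eta\in\Lambda).\tag{1}$$

Let $W$ be the complex span of $\operatorname{supp}\nu$. On the dual space $W^*$, the function $\eta\mapsto\int|\eta|^{1/4}d\nu$ is continuous, homogeneous of degree $1/4$, and positive away from $0$. So its sublevel sets are bounded. By inequality (1), the restrictions $\eta|_W$, $\eta\in\Lambda$, form a bounded set. Thus $W\subset V_p$, which proves (2).

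Finally, let $\nu$ represent $0$ on $A_\lambda$. Then $\int|\lambda|^2d\nu=0$, so $\operatorname{supp}\nu\subset V_p\cap\ker\lambda=\{0\}$. Bishop's criterion gives (3). ∎

Let $\mathcal M_q$ be the family of upper semicontinuous $u:K\to[-\infty,\infty)$ such that
$$(u+h)(p)\le\max_{\partial B}(u+h)\tag{2}$$
for every $(q+1)$-ball $B\subset K$, with centre $p$, and every real affine function $h$.

By definition, $\mathcal{PSH}_q(K)\subset\mathcal M_q$. If $f\in\mathcal O_q(K)$, then each $\operatorname{Re}(e^{i\theta}f)$ is $q$-plurisubharmonic ([HM]; see also [Pa, §4]). Taking the supremum over $\theta$ shows that $|f|\in\mathcal M_q$.

**Lemma 2.** *For any compact $K$, every $u\in\mathcal M_q$ attains its maximum at a point of $E_q$.*

*Proof.* We may assume that $M=\max_Ku$ is finite, since otherwise we can replace $u$ by $0$. Choose a point $p$ of the compact set $Z=\{u=M\}$ with $|p|$ maximal, and put $h(z)=\operatorname{Re}\langle z-p,p\rangle$. On $Z$ we have $h(z)\le-|z-p|^2/2$.

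Suppose that $p$ is the centre of a $(q+1)$-ball $B\subset K$. The compact set $\partial B\cap\{h\ge0\}$ misses $Z$, so $u+th<M$ on it for small $t>0$. The same strict inequality holds on $\partial B\cap\{h<0\}$. Since $(u+th)(p)=M$, this contradicts (2). ∎

*Proof of Theorem A.* If (a) holds, then $\dim_{\mathbb C}V_p\le q$ by Lemma 1(1). So some $\lambda$ is injective on $V_p$, and Lemma 1(3) gives (c).

Suppose that (c) holds and that $K$ contains an analytic germ at $p$ of dimension greater than $q$. Its intersection with $p+\ker\lambda$ has positive dimension at $p$, so it contains a nonconstant holomorphic disc through $p$. On this disc $f$ is a uniform limit of holomorphic functions, which contradicts the maximum principle. Thus (c) implies (b). Clearly (b) implies (a).

For part 2, Lemma 2 shows that all maxima are attained on $E_q$. Conversely, each $f\in P_\lambda$ lies in $\mathcal O_q^\pi(K)$. Also $|f|\in\mathcal{PSH}_q(K)$, because every complex $(q+1)$-plane is fibred by complex lines parallel to $\ker\lambda$, and $|f|$ is subharmonic on them.

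Hence a closed boundary $X$ for any of the three families satisfies $\max_X|f|=\max_K|f|$ for all $f\in P_\lambda$, and so for all $f\in A_\lambda$. By (c), $X\supset E_q$, and therefore $X\supset S_q$. ∎

## 3. An integral formula carried by $E_q$

In §§3–4, $K$ is a convex body and $m=N-q\geq 1$. In any unitary coordinates, write $w=(w',w'')\in\mathbb C^m\times\mathbb C^q$ and $\xi\cdot w=\sum\xi_jw_j$. When $q=0$, all factors and conditions involving $w''$ are omitted.

### The normal bundle

Let $\Sigma=\{y:\operatorname{dist}(y,K)=1\}$. For $y\in\Sigma$, let $x(y)$ be the nearest point of $K$, and put
$$n(y)=y-x(y),\qquad \xi(y)=\overline{n(y)}.$$
Thus $\operatorname{Re}\,\xi\cdot w=\operatorname{Re}\langle w,n\rangle$. We use the following standard facts (see [Sch, Chs. 1, 2]).

* $\Sigma$ is a $C^{1,1}$ hypersurface bounding a convex body, and $n$ is its outer unit normal. In particular $n:\Sigma\to S^{2N-1}$ has degree one.
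* The maps $x$ and $n$ are $1$-Lipschitz, and
$$\operatorname{Re}\,\xi(y)\cdot(z-x(y))\le0\qquad(z\in K).\tag{3}$$
* For almost every $y$, the space $T_y\Sigma$ has an orthonormal basis $e_1,\dots,e_{2N-1}$ with
$$dn(e_j)=\kappa_je_j,\qquad dx(e_j)=(1-\kappa_j)e_j,\qquad 0\le\kappa_j\le1.\tag{4}$$

It follows from (3) that
$$\operatorname{Re}\,\xi\cdot(x-a)\ge\operatorname{dist}(a,\partial K)\quad\text{on }\Sigma\qquad(a\in\operatorname{int}K).\tag{5}$$

### The form

Fix $\varepsilon>0$. Choose a smooth radial function $\chi$ on $\mathbb C^q$, supported in $\{|w''|\le\varepsilon\}$, with integral one and $0\le\chi\le C_N\varepsilon^{-2q}$. Put
$$\omega(\xi')=\sum_{j=1}^m(-1)^{j-1}\xi_j\,d\xi_1\wedge\dots\wedge\widehat{d\xi_j}\wedge\dots\wedge d\xi_m,\qquad dw'=dw_1\wedge\dots\wedge dw_m .$$
On the open set $\mathcal U_\varepsilon=\{(w,\xi)\in\mathbb C^N\times\mathbb C^N:\operatorname{Re}\,\xi\cdot w>\varepsilon|\xi|\}$, define the $(2N-1)$-form
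$$\Omega=c_m\,\frac{\omega(\xi')\wedge dw'}{(\xi'\cdot w')^m}\wedge\chi(w'')\,dV(w''),$$
understood as zero where $|w''|>\varepsilon$. Here $dV$ is the volume form of $\mathbb C^q$. The constant $c_m$ is the one in the Bochner–Martinelli formula
$$g(0)=c_m\int_{|w'|=\rho}g(w')\,\frac{\omega(\overline{w'})\wedge dw'}{|w'|^{2m}}\qquad(g\text{ entire},\ \rho>0).$$

The form $\Omega$ is smooth, because at points of $\mathcal U_\varepsilon$ with $|w''|\le\varepsilon$ we have
$$\operatorname{Re}\,\xi'\cdot w'\ge\operatorname{Re}\,\xi\cdot w-\varepsilon|\xi|>0.\tag{6}$$
It is closed, because $d\omega=m\,d\xi_1\wedge\dots\wedge d\xi_m$ and $d\xi_j\wedge\omega=\xi_j\,d\xi_1\wedge\dots\wedge d\xi_m$ for $j\le m$. Since $\Omega$ contains all of $dw_1,\dots,dw_N$ as factors, $f(w)\Omega$ is also closed for every holomorphic polynomial $f$.

**Proposition 3.** *Let $w:\Sigma\to\mathbb C^N$ be any Lipschitz map with $\operatorname{Re}\,\xi\cdot w>\varepsilon$ on $\Sigma$. Let $\Omega_w$ be the pull-back of $\Omega$ under $y\mapsto(w(y),\xi(y))$, a bounded measurable form on $\Sigma$. Then:*

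1. *$f(0)=\int_\Sigma f(w)\,\Omega_w$ for every holomorphic polynomial $f$;*
2. *$\Omega_w=0$ at almost every $y$ with $x(y)\notin E_q$.*

*Proof.* (1) The integral over $\Sigma$ of the pull-back of a smooth closed form by a Lipschitz map depends only on the homotopy class of the map. To see this, approximate the map uniformly by $C^1$ maps whose differentials converge boundedly almost everywhere.

Linear interpolation in the first variable joins $(w,\xi)$ to $(2\varepsilon n,\bar n)$ inside $\mathcal U_\varepsilon$. The map $n$ has degree one, and $\Omega$ is unchanged when $\xi$ is multiplied by a positive constant. So the integral equals
$$c_m\int_{|w|=2\varepsilon}f(w)\,\frac{\omega(\overline{w'})\wedge dw'}{|w'|^{2m}}\wedge\chi(w'')\,dV(w'')=\int_{\mathbb C^q}f(0,w'')\chi(w'')\,dV=f(0).$$
Here we used Fubini's theorem, the Bochner–Martinelli formula on each slice $w''=\text{const}$, and the mean value property.

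(2) Let $y$ be a point where $w$ and $\xi$ are differentiable and $x=x(y)\notin E_q$. Every complex subspace of dimension $q+1$ meets $\mathbb C^m\times\{0\}$ nontrivially. So there is $v=(v',0)\neq0$ with $x+\zeta v\in K$ for $|\zeta|\le1$.

Let $\tilde y\in\Sigma$, and write $\tilde x=x(\tilde y)$ and $\tilde\xi=\xi(\tilde y)$. Apply (3) at $\tilde y$ to the points $x+\zeta v$, and then at $y$ to the point $\tilde x$. This gives
$$|\tilde\xi\cdot v|\le\operatorname{Re}\,\tilde\xi\cdot(\tilde x-x)\le\operatorname{Re}\,(\tilde\xi-\xi(y))\cdot(\tilde x-x)\le|\tilde y-y|^2 .$$
Hence the complex-valued function $\xi'\cdot v'$ vanishes at $y$ together with its differential.

The value of the pull-back of $\omega$ on vectors $t_1,\dots,t_{m-1}\in T_y\Sigma$ is
$$\det\big(\xi'(y),d\xi'(t_1),\dots,d\xi'(t_{m-1})\big).$$
All $m$ columns lie in the complex hyperplane $\{\eta\in\mathbb C^m:\eta\cdot v'=0\}$, so the determinant is zero. Thus $\Omega_w(y)=0$. ∎

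Applying part (1) to the powers of $f$ gives the following maximum principle.

**Corollary 4.** *In the setting of Proposition 3, suppose that $|f(w(y))|\le1$ for almost every $y$ with $\Omega_w(y)\ne0$. Then $|f(0)|\le1$.*

*Proof.* For all $k\geq1$ we have $|f(0)|^k\le\int_\Sigma|\Omega_w|<\infty$. ∎

### A mass bound

With $\kappa_j$ as in (4), and $J$ ranging over subsets of $\{1,\dots,2N-1\}$, put
$$\sigma=\sum_{|J|=m-1}\ \prod_{j\in J}\kappa_j\prod_{j\notin J}(1-\kappa_j),\qquad \mu(A)=\int_{x^{-1}(A)}\sigma\,d\mathcal H^{2N-1}.$$
Up to a constant, the finite Borel measure $\mu$ is Federer's curvature measure of order $N+q$. The first assertion of the next lemma is known (see [Sch, §4.5]); we include the short proof.

**Lemma 5.** *We have $\mu\le C_N\mathcal H^{N+q}$ on Borel sets. If $a\in\operatorname{int}K$ and $2\varepsilon\le\operatorname{dist}(a,\partial K)$, then almost everywhere*
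$$|\Omega_{x-a}|\le C_N\,\varepsilon^{-N-q}\,\sigma .$$

*Proof.* The map $T(y,s)=x(y)+s\,n(y)$ is locally Lipschitz and injective on $\Sigma\times(0,\infty)$. By (4), its Jacobian is
$$\prod_j(1-\kappa_j+s\kappa_j)\ge s^{m-1}\sigma.$$
If a Borel set $A$ has diameter at most $\rho$, then $T(x^{-1}(A)\times(0,\rho])$ lies in a ball of radius $2\rho$. The area formula gives $\rho^m\mu(A)/m\le C_N\rho^{2N}$. Since $2N-m=N+q$, summing over coverings proves the first claim.

For the second claim, let $w=x-a$. By (5) and (6), we have $|\xi'\cdot w'|\ge\varepsilon$ wherever $|w''|\le\varepsilon$. So the coefficients of $\Omega$ at $(w,\xi)$ are at most $C_N\varepsilon^{-m-2q}=C_N\varepsilon^{-N-q}$. Each term of $\Omega$ has degree $m-1$ in the differentials of $\xi$, and degree $N+q$ in those of $w,\bar w$. Evaluating on the basis in (4) gives the bound. ∎

## 4. Proofs of Theorems B and C

### Proof of Theorem B(2)

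Take $2\varepsilon=\operatorname{dist}(a,\partial K)$ and $w=x-a$. For a polynomial $f$, apply Proposition 3 to $f(a+\cdot)$. With Lemma 5, this gives
$$|f(a)|\le C_N\varepsilon^{-N-q}\int_{E_q}|f|\,d\mu .$$
Since $\mu$ is finite, the inequality passes to uniform limits on $K$. By dilation and the Oka–Weil theorem, these limits include all functions continuous on $K$ and holomorphic inside. Now use $\mu\le C_N\mathcal H^{N+q}$. The inradius bound is the case $f=1$. ∎

### Proof of Theorem B(1)

Choose $p\in E_q\cap U$ and an open Euclidean ball $B\subset\mathbb C^N$ centred at $p$ with $\overline B\subset U$.

**Step 1: localisation.** We have $\dim_{\mathbb C}V_p\le q$. So the $m$-dimensional complex subspaces $L$ with $L\cap V_p=\{0\}$ are dense in the Grassmannian. Those for which $p+L$ meets $\operatorname{int}K$ form a nonempty open set. Choose $L$ with both properties, and choose $\lambda$ with kernel $L$.

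By Lemma 1(3), $p$ is a peak point of $A_\lambda$. Approximating twice a high power of a peak function, we obtain $g\in P_\lambda$ with $|g(p)|>1$ and $|g|<1$ on $K\setminus B$. By convexity, $(p+L)\cap\operatorname{int}K$ accumulates at $p$. So it contains a point $a$ with $|g(a)|>1$.

After a translation and a unitary change of coordinates, we have $a=0$ and $p+L=L=\{w''=0\}$. Then $f(w)=g(w',0)$ is a holomorphic polynomial. It satisfies $|f(0)|>1$, and $|f|<1$ on the compact set $(K\setminus B)\cap L$. By compactness there is $\varepsilon>0$ with $2\varepsilon<\operatorname{dist}(0,\partial K)$ such that
$$|f(w)|\le1\quad\text{whenever }|w''|\le\varepsilon\text{ and }\operatorname{dist}(w,K\setminus B)\le\varepsilon.\tag{7}$$

**Step 2: an obstruction.** *There is no Lipschitz map $w:\Sigma\to\mathbb C^N$ such that $|w-x|\le\varepsilon$ on $\Sigma$ and $\Omega_w=0$ almost everywhere on $x^{-1}(E_q\cap B)$.*

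Suppose that $w$ is such a map. By (5), $\operatorname{Re}\,\xi\cdot w>\varepsilon$, so Proposition 3 applies. At almost every point where $\Omega_w\ne0$, we have $x\in E_q\setminus B$ and $|w''|\le\varepsilon$. Hence $|f(w)|\le1$ there, by (7). Corollary 4 gives $|f(0)|\le1$, a contradiction.

**Step 3: measure.** If $\mathcal H^{N+q}(E_q\cap B)=0$, then Lemma 5 shows that $\Omega_x=0$ almost everywhere on $x^{-1}(E_q\cap B)$. This contradicts Step 2 with $w=x$.

**Step 4: dimension.** Suppose that the compact set $Y=S_q\cap\overline B$ has $\dim Y\le N+q-1$. We use Alexandroff's construction of a map to the nerve of a cover.

By the definition of covering dimension, $Y$ is covered by finitely many nonempty open sets $O_i\subset\mathbb C^N$ of diameter less than $\varepsilon$, with each point of $Y$ lying in at most $N+q$ of them. Add finitely many open balls of diameter less than $\varepsilon$, disjoint from $Y$, to obtain a cover $\{O_i\}$ of $K$.

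Choose points $b_i\in O_i$ and nonnegative functions $\theta_i\in C_c^\infty(O_i)$ with $\sum\theta_i=1$ near $K$. Put
$$w(y)=\sum_i\theta_i(x(y))\,b_i .$$
This map is Lipschitz, and $|w-x|\le\varepsilon$.

Let $x(y)\in Y$. Near $y$, only the indices with $x(y)\in O_i$ contribute to the sum, and there are at most $N+q$ of them. So near $y$ the map $w$ takes values in a real affine subspace of dimension at most $N+q-1$. The form $dw'\wedge dV(w'')$ has degree $m+2q=N+q$, so its pull-back vanishes there.

Thus $\Omega_w=0$ almost everywhere on $x^{-1}(Y)$, which contradicts Step 2. Hence $\dim(S_q\cap U)\ge\dim Y\ge N+q$. ∎

### Proof of Theorem C

Choose unitary coordinates with $L=\{w''=0\}$, and suppose that the conclusion fails. Then there is a holomorphic polynomial $f$ with $|f(0)|>1$ and $|f|<1$ on the possibly empty compact set $\varphi(S_q)\cap L$. By compactness there is $\delta>0$ such that
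$$|f(w)|\le1\quad\text{whenever }|w''|\le\delta\text{ and }\operatorname{dist}(w,\varphi(S_q))\le\delta.\tag{8}$$

Let $F=x^{-1}(S_q)$, a closed subset of $\Sigma$. Extend $\varphi\circ x$ from $F$ to a continuous map $w_0:\Sigma\to\mathbb C^N$. By hypothesis, $\operatorname{Re}\,\xi\cdot w_0>0$ on a neighbourhood of $F$. Take a continuous $\theta:\Sigma\to[0,1]$ supported in that neighbourhood and equal to $1$ on $F$. Then $w_1=\theta w_0+(1-\theta)n$ satisfies $\operatorname{Re}\,\xi\cdot w_1>0$ on all of $\Sigma$.

Approximate $w_1$ within $\delta$ by a Lipschitz map $w$ that still satisfies $\operatorname{Re}\,\xi\cdot w>0$. Choose $0<\varepsilon\le\delta$ with $\varepsilon<\min_\Sigma\operatorname{Re}\,\xi\cdot w$.

By Proposition 3(2), almost every $y$ with $\Omega_w(y)\ne0$ lies in $F$ and satisfies $|w''(y)|\le\varepsilon$. So $|f(w(y))|\le1$ for these $y$, by (8). Corollary 4 gives $|f(0)|\le1$, a contradiction. ∎

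## 5. Sharpness and the role of the hypotheses

**The bound $N+q$ is attained.** For $K=\overline{\mathbb D}^N$, the set $E_q=S_q$ consists of the points with at least $N-q$ coordinates of modulus one. It is a finite union of copies of $(\partial\mathbb D)^{N-q}\times\overline{\mathbb D}^q$. So it has dimension exactly $N+q$ and finite $\mathcal H^{N+q}$-measure.

**Polynomial convexity does not suffice in Theorem A.** The set $K=\{|z_1|\le1,\ |z_2-z_1^2|\le1\}$ has classical Shilov boundary $\{|z_1|=|z_2-z_1^2|=1\}$, which does not contain $(0,1)$. Yet $(0,1)\in E_0$. Indeed, if $|1+\beta\zeta-\alpha^2\zeta^2|\le1$ for all small $\zeta$, then $\alpha=\beta=0$ by the maximum principle.

**Polynomial convexity does not suffice in Theorem B, even for Hausdorff dimension.** This follows from a standard argument with circled sets. Let $N\ge2$, and let $Q\subset\mathbb C$ be a self-similar Cantor set of small dimension $\delta>0$; it is nonpolar. The set
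$$X=\{e^{i\theta}(1,c):\ \theta\in\mathbb R,\ c\in Q^{N-1}\}$$
has $\dim_HX\le1+(N-1)\delta$.

Let $f$ be a polynomial with $|f|\le1$ on $X$. Its homogeneous parts $f_d$ satisfy the same bound, since $X$ is circled. The Bernstein–Walsh inequality, applied in each variable to $f_d(1,\cdot)$, gives $|f_d|\le M^d$ on the unit torus, with $M$ depending only on $Q$ and $N$. Hence $|f|\le2$ on the polydisc of radius $1/(2M)$.

Applying this to the powers of $f$ shows that $K=\widehat X$ contains that polydisc. By the Oka–Weil theorem, the Shilov boundary of $\mathcal O_0(K)$ lies in $X$. So for general compact sets with interior points, the question in [Pa] has a negative answer.

We do not know whether the dimension bound extends to $\mathbb C$-convex compact sets that are the closure of their interior. Nor do we know whether, for convex bodies, $E_q$ itself always has covering dimension at least $N+q$.
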